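\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}

\title[Singularity removal rigidity by shielding]
{Singularity removal rigidity for minimal hypersurfaces by shielding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the singularity removal rigidity theorem of He, Shi
and Yu for strongly stable area-minimizing hypersurfaces in asymptotically flat
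manifolds. The singular points are cut out instead of being blown up. A Hardy
inequality absorbs the cost of the cut, and one conformal change reduces the
problem to the positive energy theorem on a smooth one-ended manifold with
boundary. The original hypotheses on the other ends are not needed. We also
give a short proof of the companion theorem in closed manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Singularity removal rigidity theorems}

The Schoen--Yau proof of the positive mass theorem \cite{SY79,Sch89} rests on
the rigidity of certain stable minimal hypersurfaces in asymptotically flat
(AF) manifolds. Carlotto \cite{Car16} and Eichmair--Koerber \cite{EK23} studied
this rigidity for smooth hypersurfaces. From ambient dimension eight on,
minimizers can be singular. He, Shi and Yu \cite{HSY26} discovered that the
hypotheses which force flatness also exclude isolated singularities. We reprove
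their main theorem in the following form. Manifolds are smooth and hypersurfaces
are connected throughout.

\begin{theorem}\label{thm:main}
Let $(M^{n+1},g)$, $n\ge2$, be a complete manifold with an AF end $E$ of order
$\tau>n-2$ and arbitrary other ends. Let $\Sigma^n\subset M$ be an
area-minimizing boundary with isolated singular set $\cS$. Suppose that $\Sigma$
is strongly stable (Definition \ref{def:stable}), that $R_g\ge0$ along $\Sigma$,
and that either
\[
\text{\rm(a) } n+1\le8,\qquad\text{or}\qquad
\text{\rm(b) } \Sigma\setminus\cS\text{ is spin.}
\]
Then $\cS=\emptyset$, $\Sigma$ is isometric to $\R^n$, and
$R_g=|A|^2=\Ric(\nu,\nu)=0$ along $\Sigma$.

In particular, if $E\subset U_1$, $\overline{U_1}\subset\operatorname{int}U_2$
and $R_g>0$ on $U_2\setminus U_1$, then $\Sigma\subset U_1$.
\end{theorem}

This contains both parts of \cite[Theorem 1.1]{HSY26}. There one assumes in
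addition that $\Sigma\setminus E$ is compact, or that a pair $U_1,U_2$ as above
exists. We also prove the closed counterpart \cite[Theorem 1.3]{HSY26}.

\begin{theorem}\label{thm:closed}
Let $\Sigma^n$, $n\ge2$, be a compact two-sided area-minimizing hypersurface
with isolated singular set $\cS$ in a closed manifold $(M^{n+1},g)$. Suppose
that $\Sigma$ has a map of nonzero degree to a closed enlargeable $n$-manifold,
that $R_g\ge0$ along $\Sigma$, and that {\rm(a)} or {\rm(b)} holds. Then
$\cS=\emptyset$, $\Sigma$ is flat, and $R_g=|A|^2=\Ric(\nu,\nu)=0$ along
$\Sigma$.
\end{theorem}

\subsection{A spectral positive mass theorem for incomplete manifolds}

The proof in \cite{HSY26} sends $\cS$ to infinity with Green's functions, built
by potential theory on metric measure spaces. It then establishes a spectral
positive mass theorem with arbitrary ends, using global solutions of a
Schr\"odinger equation, a positive mass theorem for warped products with a
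circle, and equivariant $\mu$-bubbles. The blow-up method was developed further
in \cite{BHHSZ26,BW26,BZ26}. In particular, Brendle--Wang \cite{BW26} build the
conformal factor from ambient distance functions, and prove a spectral positive
mass theorem for complete manifolds by induction on the dimension.
X.~Wang \cite{Wan26} treats the spin case of that theorem with Dirac operators.

Our proof of Theorem \ref{thm:main} uses none of these results, and no theorem
about arbitrary ends. We work directly on the incomplete manifold
$\Sigma\setminus\cS$.

Let $(X^n,\gamma)$ be a connected, possibly incomplete manifold with scalar
curvature $R$ and an AF end $\cE\cong\{|x|\ge\text{const}\}$. A \emph{test
function} is a smooth function $\phi$ which is supported in the union of $\cE$
and a compact set, and equals a constant $\phi_\infty$ near infinity in $\cE$.
Put
\[
\|\phi\|^2=\phi_\infty^2+\int_X|\nabla\phi|^2 .
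\]
An \emph{exterior domain} is a closed domain which is the union of $\cE$ and a
compact set and has smooth, possibly empty, boundary.

\begin{definition}\label{def:shield}
We call $W\in C_c^\infty(X)$ a \emph{shielding potential} if there are an
exterior domain $N$ and a smooth function $\mu\ge0$ on its interior such that
$\mu=0$ near infinity, $\mu\to+\infty$ at $\partial N$, and
\begin{equation}\label{eq:shield}
W+\mu^2-2|\nabla\mu|\ge0 .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:mass}
Suppose that $n\ge3$, that $n\le7$ or $X$ is spin, and that
$R=O(|x|^{-\sigma-2})$ for some $\sigma>n-2$. If there are a shielding potential
$W$ and $c>0$ such that
\begin{equation}\label{eq:coercive}
\int_X4|\nabla\phi|^2+(R-W)\phi^2\ge c\|\phi\|^2
\end{equation}
for all test functions $\phi$, then the mass of $\cE$ is positive.
\end{theorem}

\subsection{Outline of proofs}

Stability controls $\int2|\nabla\phi|^2+R\phi^2$, whereas \eqref{eq:coercive}
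has the coefficient $4$. So we can afford a shielding potential which costs
less than $2\int|\nabla\phi|^2$.

\smallskip
\noindent\textbf{Shielding the singular set.}
The potential $16\eps^{-2}$ on a ball of radius $\eps$ lets $\mu$ blow up before
it reaches the center. Singular points occur only for $n\ge7$. In these
dimensions Hardy's inequality bounds the cost of that potential by
$\frac{16}9\int|\nabla\phi|^2$, up to a small error. The other ends are shielded
at arbitrarily small cost.

\smallskip
\noindent\textbf{Proof of Theorem \ref{thm:mass}.}
We solve one Dirichlet problem and change both $\gamma$ and $\mu$ conformally.
A conformal change can destroy completeness, which is the obstacle that led to
the warped products of \cite{HSY26}. But it preserves the blow-up of $\mu$, so
the new manifold has trapped boundary.

\smallskip
\noindent\textbf{Ruling out the singular set.}
The end of $\Sigma$ has zero mass, so \eqref{eq:coercive} fails. The leftover
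$\frac29\int|\nabla\phi|^2$ forces the offending test functions to converge to a
constant. Hence $A\equiv0$, and $\Sigma$ is smooth.

\smallskip
The new point is the comparison $\frac{16}9<2$, which replaces the blow-up. The
tools are borrowed. Shielding functions are due to Lesourd--Unger--Yau
\cite{LUY24}, following Gromov's $\mu$-bubbles; see also \cite{CZ24}. Their
interpretation as umbilic initial data is in \cite[Section 6]{LLU23}. Our
conformal factor is the one relating weighted and ordinary mass
\cite{BO22,LLS25}. The Dirichlet problem on a domain slightly larger than the
shielded one appears in \cite{BW26}. Hardy inequalities on minimal submanifolds
go back to Carron \cite{Car97}. For Theorem \ref{thm:closed} we do use a blow-up,
namely an explicit version of the cylindrical one of Bi--Zhu \cite{BZ26}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects standard facts. Section \ref{sec:shield}
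constructs the shielding potentials, Section \ref{sec:mass} proves Theorem
\ref{thm:mass}, and Section \ref{sec:rigid} proves the two rigidity theorems.
The appendix is optional. It shows that for $n\le7$ the positive energy theorem
we quote follows from the Riemannian positive mass theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotically flat manifolds}

An $n$-dimensional end is AF of order $q>\frac{n-2}2$ if
$\gamma_{ij}-\delta_{ij}=O_2(|x|^{-q})$ and $R$ is integrable on it. For $n\ge3$
its mass is defined by
\[
2(n-1)\omega_{n-1}\,m(\gamma)=\lim_{r\to\infty}\int_{|x|=r}
(\partial_i\gamma_{ij}-\partial_j\gamma_{ii})\frac{x^j}{|x|},
\]
and does not depend on the chart \cite{Bar86}.

Let $n\ge3$, let $\phi$ be a test function, and let $K\subset X$ be compact. The
Euclidean Hardy inequality outside a ball, followed by the Poincar\'e inequality
on a connected compact domain, gives
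\begin{equation}\label{eq:poincare}
\int_\cE|x|^{-2}(\phi-\phi_\infty)^2+\int_K(\phi-\phi_\infty)^2
\le C_K\int_X|\nabla\phi|^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:l2}
\int_\cE|x|^{-s}\phi^2+\int_K\phi^2\le C_{K,s}\|\phi\|^2\qquad\text{for }s>n.
\end{equation}

We use the following case of the positive energy theorem with trapped boundary.

\begin{theorem}\label{thm:pet}
Let $(N^n,\gamma)$, $n\ge3$, be a connected manifold with smooth, possibly empty
boundary, which is the union of a compact set and one AF end. Assume that
$n\le7$ or that $N$ is spin. Let $H$ be the mean curvature of $\partial N$, that
is, the divergence of the unit normal pointing into $N$. If a smooth compactly
supported function $\mu\ge0$ satisfies
\[
R+\tfrac n{n-1}\mu^2-2|\nabla\mu|\ge0\ \text{ in }N,\qquad
H<\mu\ \text{ on }\partial N,
\]
then $m(\gamma)\ge0$.
\end{theorem}

Indeed, for $k=-\frac\mu{n-1}\gamma$ we have
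$(\operatorname{tr}k)^2-|k|^2=\frac n{n-1}\mu^2$ and
$\divv k-d\operatorname{tr}k=d\mu$. So $(N,\gamma,k)$ satisfies the dominant
energy condition, and its boundary has outer null expansion $H-\mu<0$. Such data
have nonnegative energy. For $n\le7$ this is \cite[Theorem 1.3]{LLU22}. For spin
manifolds it is Witten's theorem with boundary \cite{Her98}; see
\cite[Chapter 8]{Lee19} for all dimensions.

\subsection{Area-minimizing hypersurfaces}

Except in Section \ref{sec:mass}, we now write $X=\Sigma\setminus\cS$, with the
induced metric $\gamma$. Put
\[
h=R_g+|A|^2\ge0,\qquad
J(\phi)=\int_X|\nabla\phi|^2-(\Ric(\nu,\nu)+|A|^2)\phi^2 .
\]
The Gauss equation $R=h-2(\Ric(\nu,\nu)+|A|^2)$ gives
\begin{equation}\label{eq:gauss}
\int_X2|\nabla\phi|^2+R\phi^2=2J(\phi)+\int_Xh\phi^2 .
\end{equation}
We use the standard regularity theory \cite{Sim83}. In particular $\Sigma$ is
locally a minimizing boundary, and $\cS=\emptyset$ if $n\le6$.

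\begin{lemma}\label{lem:reg}
$X$ is connected. If $A\equiv0$ on $X$, then $\cS=\emptyset$.
\end{lemma}

\begin{proof}
A connected stationary hypersurface whose singular set is
$\mathcal H^{n-2}$-null has connected regular part
\cite[Theorem A(ii)]{Ilm96}. This applies to $\Sigma$, and to a tangent cone $C$
at any $p\in\Sigma$. The cone $C$ is a minimizing boundary, and rescalings of
$\Sigma$ converge to it smoothly near its regular part. If $A\equiv0$, this
regular part is totally geodesic and connected, so it lies in a hyperplane. By
the constancy theorem $C$ is that hyperplane, with multiplicity one. By Allard's
theorem $p$ is regular.
\end{proof}

\begin{definition}[\cite{HSY26}]\label{def:stable}
Suppose that, outside a bounded set, $\Sigma\cap E$ is the graph of a function
$w$ over the exterior of a ball in $\R^n$, that $w$ tends to a constant $z_0$,
and that this graph is an AF end $\cE$ of $X$. Then $\Sigma$ is \emph{strongly
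stable} if $J(\phi)\ge0$ for all test functions $\phi$ on $X$.
\end{definition}

Each of our test functions is a multiple of one allowed in \cite{HSY26}, so we
assume no more than is assumed there. The next lemma is well known; compare
\cite{EK23}.

\begin{lemma}\label{lem:zero}
In Theorem \ref{thm:main}, let $n\ge3$ and $n-2<\sigma<\min\{\tau,n-1\}$. Then
$R=O(|x|^{-\sigma-2})$ and $m(\gamma)=0$.
\end{lemma}

\begin{proof}
Rescale by $|x|^{-1}$ about points of the graph tending to infinity. We obtain
minimizing boundaries in slabs whose width tends to zero, so they converge to a
hyperplane of multiplicity one. By Allard's theorem $Dw\to0$, with
scale-invariant H\"older bounds. The minimal surface equation therefore reads
$\gamma^{ij}\partial_{ij}w=f$, where $\gamma^{ij}\to\delta^{ij}$ and $f$ is
linear in the Christoffel symbols of $g$. Thus $f=O(|x|^{-\tau-1})$, with the
corresponding H\"older bound.

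As $0<\sigma-1<n-2$, we have
$\gamma^{ij}\partial_{ij}|x|^{1-\sigma}\le-c|x|^{-\sigma-1}$ for large $|x|$.
The maximum principle and Schauder estimates give $w-z_0=O_2(|x|^{1-\sigma})$.
Hence $|A|=O(|x|^{-\sigma-1})$, and $R=O(|x|^{-\sigma-2})$ by the Gauss equation.
Also $\gamma_{ij}-\delta_{ij}=O_1(|x|^{-\sigma})$, so the mass integral tends to
zero in the graph chart. This chart is admissible in the sense of \cite{Bar86},
since $L^p$ estimates for the differentiated equation control $D^3w$.
\end{proof}

\section{Shielding potentials on hypersurfaces with isolated singularities}
\label{sec:shield}

Let $p\in\cS$, so that $n\ge7$, and let $r$ be the restriction to $X$ of the
ambient distance from $p$. Since $X$ is minimal, $\Delta(r^2/2)$ is the trace
over $TX$ of the ambient Hessian of $r^2/2$, which is $n+O(r^2)$. So for all
small $r_0$, the set $\{r\le2r_0\}$ contains no other singular point, and on it
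\begin{equation}\label{eq:div}
|\nabla r|\le1,\qquad\divv(r\nabla r)\ge n-1\ge6 .
\end{equation}
In the rest of this section $\Sigma$ is as in Theorem \ref{thm:main} and $n\ge3$.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
There is a constant $C$ such that for all $\eps\in(0,r_0)$ and all test
functions $\phi$,
\[
\frac9{\eps^2}\int_{\{r<\eps\}}\phi^2\le
\int_{\{r<2r_0\}}|\nabla\phi|^2+C\eps\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
Fix a cutoff $\eta(r)$ equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$.
Consider the locally Lipschitz vector field
\[
Y=3\,\eta(r)\min\{\eps^{-2},\eps r^{-3}\}\,r\nabla r .
\]
By \eqref{eq:div},
\[
\divv Y-|Y|^2\ge
\begin{cases}
18\eps^{-2}-9\eps^{-2}=9\eps^{-2},& r<\eps,\\
9\eps r^{-3}-9\eps^2r^{-4}\ge0,& \eps<r<r_0,\\
-C\eps,& r_0\le r\le2r_0 .
\end{cases}
\]
Since $\phi$ vanishes near $p$, we can integrate by parts:
\[
\int(\divv Y-|Y|^2)\phi^2
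=-\int\big(2\phi\langle Y,\nabla\phi\rangle+|Y|^2\phi^2\big)
\le\int_{\{r<2r_0\}}|\nabla\phi|^2 .
\]
Now apply \eqref{eq:l2} with $K=\{r_0\le r\le2r_0\}$.
\end{proof}

\begin{proposition}\label{prop:shield}
For every $\delta>0$ there is a shielding potential $W$ on $X$ such that
\[
\int_XW\phi^2\le\frac{16}9\int_X|\nabla\phi|^2+\delta\|\phi\|^2
\]
for all test functions $\phi$. If $\cS=\emptyset$, the same holds for every
metric on $X$ which agrees with $\gamma$ outside a compact set.
\end{proposition}

\begin{proof}
A finite sum of pairs $(W_i,\mu_i)$ which satisfy \eqref{eq:shield} and
$\mu_i\ge0$ again satisfies \eqref{eq:shield}. We build one pair for the other
ends and one for each singular point.

\smallskip
\textbf{Step 1: The other ends.}
Smoothing the distance from $E$, choose $\rho\in C^\infty(M)$ with $\rho=0$ on
$E$, $|d\rho|\le1$ and $\rho\ge\frac12\operatorname{dist}(\cdot,E)-1$. Fix a
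smooth $\zeta:X\to[0,1]$ equal to $1$ outside $\cE$ and to $0$ near infinity in
$\cE$. Fix $\beta\in C_c^\infty(X)$ with $\beta\ge4|\nabla\zeta|$. Put
\[
\mu_0=\frac{2\zeta}{L-\rho}\quad\text{on }\{\rho<L\},\qquad W_0=\frac\beta L .
\]
Then $2|\nabla\mu_0|\le W_0$ on $\cE$ and $2|\nabla\mu_0|\le\mu_0^2$ elsewhere,
so \eqref{eq:shield} holds. By \eqref{eq:l2}, for large $L$ we have
$\int W_0\phi^2\le\frac\delta2\|\phi\|^2$. Fix such an $L$ which is a regular
value of $\rho|_X$ and is not in the countable set $\rho(\cS)$.

Since $M$ is complete, $\Sigma\cap\{\rho\le L\}$ is the union of $\cE$ and a
compact set. It contains finitely many singular points $p_1,\dots,p_k$, with
distance functions $r_1,\dots,r_k$. Choose $r_0$ as above, so small that the sets
$\{r_i\le2r_0\}$ are disjoint and lie in $\{\rho<L\}\setminus\cE$.

\smallskip
\textbf{Step 2: The singular points.}
Fix $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$ and $\chi=1$ on
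$[\frac1{10},\frac9{10}]$. Let $F\ge0$ be the maximal solution of
\[
2F'=F^2+16\chi,\qquad F=0\ \text{ on }(-\infty,0].
\]
Comparison with $4\tan(2(t-\frac1{10}))$ shows that $F$ tends to $+\infty$ at a
time $\ell\le\frac1{10}+\frac\pi4<\frac9{10}$. For $0<\eps<r_0$ put
\[
\mu_i=\eps^{-1}F(1-r_i/\eps)\quad\text{on }\{r_i>(1-\ell)\eps\},\qquad
W_i=16\,\eps^{-2}\chi(1-r_i/\eps).
\]
These functions are smooth and vanish for $r_i\ge\eps$, and $W_i$ has compact
support in $X$. They satisfy \eqref{eq:shield} because $|\nabla r_i|\le1$. By
Lemma \ref{lem:hardy} and the disjointness of the balls,
\[
\sum_{i=1}^k\int W_i\phi^2\le\frac{16}9\int_X|\nabla\phi|^2+C\eps\|\phi\|^2 .
\]
Choose $\eps$ so that $C\eps\le\delta/2$ and $(1-\ell)\eps$ is a regular value of
each $r_i$. Then $W=\sum_{i=0}^kW_i$ is the required potential, with
$\mu=\sum_{i=0}^k\mu_i$ and
\[
N=\{x\in X:\ \rho\le L,\ \ r_i\ge(1-\ell)\eps\ \text{ for }i=1,\dots,k\}.
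\]

If $\cS=\emptyset$, only Step 1 is needed. It applies to the modified metric
after multiplying $\rho$ by a small positive constant and enlarging $\beta$.
\end{proof}

\section{Positive mass theorem for shielded AF manifolds}\label{sec:mass}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Let $N$ and $\mu$ be as in Definition \ref{def:shield}.

\smallskip
\textbf{Step 1: A Dirichlet problem.}
We first make the potential explicit at infinity, so that Schauder estimates
apply. Fix $s\in(n,\sigma+2)$. For large $T$ we have $W=0$ and $|R|\le|x|^{-s}$
on $\{|x|\ge T\}$. Using a cutoff, change $R-W$ on this set only, to obtain a
smooth function $V$ equal to $-|x|^{-s}$ near infinity, with
$0\le R-W-V\le2|x|^{-s}$ there. Apply \eqref{eq:l2} with an exponent in $(n,s)$.
For large $T$, \eqref{eq:coercive} then gives
\[
Q(\phi):=\int_X4|\nabla\phi|^2+V\phi^2\ge\frac c2\|\phi\|^2 .
\]

Choose a connected exterior domain $\Omega$ whose interior contains $N$. Let
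$\mathcal H$ be the completion, under $\|\cdot\|$, of the test functions supported
in the interior of $\Omega$. The form $Q$ is coercive on $\mathcal H$, and
continuous by \eqref{eq:l2}. So it has a minimizer $v$ on the closed affine
hyperplane $\{\phi_\infty=1\}$, and $Q(v)>0$. Replacing $v$ by $|v|$, we may
assume that $v\ge0$. Then $v$ is smooth and
\[
4\Delta v=Vv\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
\]
By the strong maximum principle $v>0$ in the interior of $\Omega$. In particular
$v>0$ on $N$, including $\partial N$.

By \eqref{eq:poincare}, $|x|^{-1}(v-1)\in L^2(\cE)$, so local elliptic estimates
give $v\to1$ at infinity. Comparison with $\pm C|x|^{-q}$ and Schauder estimates
then give $v-1=O_2(|x|^{-q})$ for every $q\in(0,n-2)$. Integrating by parts,
\begin{equation}\label{eq:flux}
Q(v)=4\lim_{r\to\infty}\int_{|x|=r}\partial_rv .
\end{equation}

\smallskip
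\textbf{Step 2: The conformal change.}
Define
\[
\tilde\gamma=v^{\frac4{n-1}}\gamma,\qquad\tilde\mu=v^{-\frac2{n-1}}\mu,\qquad
y=|\nabla\log v| .
\]
The formula for scalar curvature under a conformal change, and the product rule,
give
\[
v^{\frac4{n-1}}\tilde R=R-\frac{4\Delta v}v+\frac{4y^2}{n-1},\qquad
v^{\frac4{n-1}}|d\tilde\mu|_{\tilde\gamma}\le|\nabla\mu|+\frac{2\mu y}{n-1}.
\]
Since $R-4\Delta v/v=R-V\ge W$, in the interior of $N$ we obtain
\begin{equation}\label{eq:dec}
v^{\frac4{n-1}}\Big(\tilde R+\frac n{n-1}\tilde\mu^2
-2|d\tilde\mu|_{\tilde\gamma}\Big)
\ge W+\mu^2-2|\nabla\mu|+\frac{(\mu-2y)^2}{n-1}\ge0 .
\end{equation}
The functions $R-V$ and $y^2$ are integrable on the end, so $\tilde\gamma$ is AF.
The conformal factor adds $-4\partial_rv$ to the mass integrand, up to terms
whose integrals tend to zero. By \eqref{eq:flux},
\begin{equation}\label{eq:masschange}
2(n-1)\omega_{n-1}\big(m(\gamma)-m(\tilde\gamma)\big)=Q(v)>0 .
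\end{equation}

\smallskip
\textbf{Step 3: The boundary.}
The metric $\tilde\gamma$ is smooth up to $\partial N$. So the parallel
hypersurfaces close to $\partial N$ have uniformly bounded mean curvature
$\tilde H$, while $\tilde\mu\to+\infty$ at $\partial N$. Remove a collar of
$\partial N$ so thin that $\tilde H<\tilde\mu$ on the new boundary, and keep the
unbounded component. By \eqref{eq:dec} and Theorem \ref{thm:pet},
$m(\tilde\gamma)\ge0$. By \eqref{eq:masschange}, $m(\gamma)>0$.
\end{proof}

\section{Proofs of the rigidity theorems}\label{sec:rigid}

\subsection{Hypersurfaces in asymptotically flat manifolds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $n\ge3$. We claim that
\begin{equation}\label{eq:inf}
\inf_{\|\phi\|=1}\int_X\frac{20}9|\nabla\phi|^2+R\phi^2\le0,
\end{equation}
where $\phi$ ranges over test functions. Suppose that the infimum is
$2\delta>0$. Since $4-\frac{16}9=\frac{20}9$, the potential of Proposition
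\ref{prop:shield} satisfies \eqref{eq:coercive} with $c=\delta$. Theorem
\ref{thm:mass} then gives $m(\gamma)>0$, contrary to Lemma \ref{lem:zero}.

\smallskip
\textbf{Step 1: $\Sigma$ is smooth and scalar flat.}
By \eqref{eq:gauss}, the integral in \eqref{eq:inf} equals
\[
\frac29\int_X|\nabla\phi|^2+2J(\phi)+\int_Xh\phi^2 .
\]
The three terms are nonnegative, so each tends to zero along a minimizing
sequence $\phi_j$. As $\|\phi_j\|=1$, after changing signs we have
$(\phi_j)_\infty\to1$. By \eqref{eq:poincare}, $\phi_j\to1$ in
$W^{1,2}_{\rm loc}(X)$. Hence $h\equiv0$, that is, $R_g=|A|^2=0$ on $X$. Lemma
\ref{lem:reg} gives $\cS=\emptyset$. In particular $X=\Sigma$ is complete.

For $\psi\in C_c^\infty(X)$, the Cauchy--Schwarz inequality for the nonnegative
form $J$ gives $J(\phi_j,\psi)^2\le J(\phi_j)J(\psi)\to0$. In the limit,
$\int\Ric(\nu,\nu)\psi=0$. Thus $\Ric(\nu,\nu)\equiv0$, and $R\equiv0$ by the
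Gauss equation.

\smallskip
\textbf{Step 2: $\Sigma$ is Euclidean.}
We use the classical perturbation from \cite{SY79}. Suppose that
$\Ric_\gamma\not\equiv0$. Let $\gamma_t=\gamma-t\eta\Ric_\gamma$, where
$\eta\ge0$ is smooth, has compact support $K$, and satisfies
$\eta\Ric_\gamma\not\equiv0$. The scalar curvature $R_t$ is supported in $K$. For
small $t>0$, with integrals taken in $\gamma_t$, we have $|R_t|\le Ct$ and
\[
\int R_t=t\int\eta|\Ric_\gamma|^2+O(t^2)\ge ct .
\]
Write $\phi=\phi_\infty+(\phi-\phi_\infty)$. By \eqref{eq:poincare} and Young's
inequality,
\[
\int R_t\phi^2\ge\frac{ct}2\phi_\infty^2-C't\int|\nabla\phi|^2 .
\]
So \eqref{eq:inf} fails for $\gamma_t$ when $t>0$ is small. But $\gamma_t$ has
mass zero and Proposition \ref{prop:shield} applies to it, so the proof of
\eqref{eq:inf} is valid for $\gamma_t$. This contradiction shows that $\Sigma$ is
Ricci flat. The AF end makes its asymptotic volume ratio at least $1$. By the
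Bishop--Gromov theorem $\Sigma$ is isometric to $\R^n$.

\smallskip
\textbf{Step 3: The case $n=2$.}
Here $\Sigma$ is smooth and complete, and $-\Delta+\frac12R\ge0$ by
\eqref{eq:gauss}. This inequality passes to covers. A complete noncompact
orientable surface satisfying it is conformally a plane or is a flat cylinder
\cite[Theorems 1.2 and 1.3]{BC14}. A flat cylinder has no AF end. If $\Sigma$ were
nonorientable, its orientable cover would have two AF ends. So $\Sigma$ is a
plane, $1$ is a test function, and Gauss--Bonnet gives $\int R=0$. By
\eqref{eq:gauss}, $J(1)=0$ and $h\equiv0$. As in Step 1,
$\Ric(\nu,\nu)=R=0$, so $\Sigma$ is isometric to $\R^2$.

\smallskip
Finally, let $U_1,U_2$ be as in the statement. Since $R_g=0$ along $\Sigma$, we
have $\Sigma\cap U_1=\Sigma\cap U_2$. This set is nonempty, open and closed in
$\Sigma$, so it is all of $\Sigma$.
\end{proof}

\subsection{Hypersurfaces in closed manifolds}

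Now let $\Sigma$ be as in Theorem \ref{thm:closed}, and let $\psi:\Sigma\to Z$ be
the map to the enlargeable manifold. Its degree is that of the proper map
obtained by restricting it over $Z\setminus\psi(\cS)$. Enlargeability means that
for every $\eps>0$ some cover $\tilde Z$ has an $\eps$-Lipschitz map
$f:\tilde Z\to S^n$ of nonzero degree, equal to a point $o$ outside a compact
set. Stability gives $J\ge0$ on $C_c^\infty(X)$.

Write $\Lambda$ for the bottom of the Dirichlet spectrum of $-\Delta+\frac12R$.
It does not decrease on passing to a subdomain. Nor does it decrease on passing
to a cover, since positive solutions lift \cite[Theorem 1]{FCS80}.

We use the spectral band inequality \cite[Theorems 1.2 and 1.3]{HKKZ24}. Let
$P^n$ be compact and connected, with $\partial P=\partial_-P\sqcup\partial_+P$.
Suppose that $P$ has a map of nonzero degree to $\mathbf T^{n-1}\times[-1,1]$
sending $\partial_\pm P$ to $\mathbf T^{n-1}\times\{\pm1\}$. If $\Lambda(P)>0$,
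and $n\le7$ or $P$ is spin, then
\begin{equation}\label{eq:band}
\operatorname{dist}(\partial_-P,\partial_+P)\le\pi\sqrt{2/\Lambda(P)} .
\end{equation}
The spin case is stated there for odd $n$. For even $n$, apply it to
$P\times\mathbf S^1$.

\begin{lemma}\label{lem:Lambda}
Every complete metric on $X$ has $\Lambda\le0$.
\end{lemma}

\begin{proof}
Collapse small balls around the points of $\psi(\cS)$ and then smooth. This makes
$\psi$ constant near each singular point and smooth on $X$, without changing the
degree. It is then Lipschitz for the given metric.

Given $\eps$, take $f$ as above, which we may assume smooth, and pull
$\tilde Z$ back to a cover $\tilde\Sigma$ of $\Sigma$. The map
$f\circ\tilde\psi$ equals $o$ outside a compact subset of $\tilde\Sigma$ and is
constant near each singular point. For finitely many singular points this
constant differs from $o$. By completeness these points are at infinite
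distance. So on a punctured neighborhood of each we can let the value travel
along a path to $o$, as slowly as we like. This gives a smooth
$C\eps$-Lipschitz map $\Phi:\tilde X\to S^n$ which equals $o$ outside a compact
subset of $\tilde X$. Its degree is still nonzero, since the modified regions are
mapped into curves.

Fix an embedded band $B\cong\mathbf T^{n-1}\times[-1,1]$ in $S^n\setminus\{o\}$,
and shrink it slightly to make $\partial B$ transverse to $\Phi$. Some component
$P$ of the compact set $\Phi^{-1}(B)$ maps to $B$ with nonzero degree. It
satisfies $\operatorname{dist}(\partial_-P,\partial_+P)\ge c/\eps$ and
$\Lambda(P)\ge\Lambda$. If $\Lambda>0$, this contradicts \eqref{eq:band} for
small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Suppose that $\cS=\{p_1,\dots,p_k\}\ne\emptyset$. Then $n\ge7$, and
$h\not\equiv0$ by Lemma \ref{lem:reg}. Choose disjoint balls $\{r_i\le2r_0\}$ on
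which \eqref{eq:div} holds. Let $K$ be the compact set where all $r_i\ge r_0$.

Since $X$ is noncompact and stable, it has a positive Jacobi field $v$. (The
exhaustion argument of \cite[Theorem 1]{FCS80} does not use completeness.) Then
$J(\phi)=\int v^2|\nabla(\phi/v)|^2$. Apply the Poincar\'e inequality to $\phi/v$
on a connected compact domain containing $K$ and a ball where $h>0$. With
\eqref{eq:gauss}, this gives $c>0$ such that
\begin{equation}\label{eq:gap}
\int_X2|\nabla\phi|^2+R\phi^2\ge c\int_K\phi^2
\qquad\text{for }\phi\in C_c^\infty(X).
\end{equation}
Let $a=\frac{n-2}2$, let $\eta\ge0$ be the cutoff of Lemma \ref{lem:hardy}, and
put
\[
u=1+\eps\sum_i\eta(r_i)\,r_i^{-a},\qquad\hat\gamma=u^{\frac4{n-2}}\gamma .
\]
Near $p_i$ this metric is comparable to $r_i^{-2}\gamma$, so it is complete.
Integrating by parts and using \eqref{eq:gap},
\begin{align*}
\int_X\big(2|d\phi|_{\hat\gamma}^2+\hat R\phi^2\big)\,dV_{\hat\gamma}
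&=\int_X2|\nabla(u\phi)|^2+\Big(R-\frac{2n}{n-2}\frac{\Delta u}u\Big)(u\phi)^2\\
&\ge\int_X\Big(c\,\mathbf 1_K-\frac{2n}{n-2}\frac{\Delta u}u\Big)
u^{-\frac4{n-2}}\,\phi^2\,dV_{\hat\gamma}.
\end{align*}
Fix $\eps$ so small that the last bracket is at least $c/2$ on $K$. On
$\{r_i<r_0\}$, \eqref{eq:div} gives
$-\Delta r_i^{-a}\ge a\frac{n-4}2r_i^{-a-2}$. There the bracket is at least a
positive multiple of $r_i^{-2}$, and hence of $u^{4/(n-2)}$. So
$\Lambda(\hat\gamma)>0$, contrary to Lemma \ref{lem:Lambda}. Thus
$\cS=\emptyset$.

By Lemma \ref{lem:Lambda}, the closed manifold $\Sigma$ has no metric of positive
scalar curvature. If $n\ge3$, a first eigenfunction $\phi$ of the conformal
Laplacian therefore satisfies
\[
0\ge\int\frac{4(n-1)}{n-2}|\nabla\phi|^2+R\phi^2
=\frac{2n}{n-2}\int|\nabla\phi|^2+2J(\phi)+\int h\phi^2 .
\]
So $\phi$ is constant, $h\equiv0$ and $J(1)=0$. If $n=2$, the last two
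conclusions follow from \eqref{eq:gauss} and Gauss--Bonnet. As before, $J(1)=0$
gives $\Ric(\nu,\nu)=R=0$. A scalar flat metric on a closed manifold with no
metric of positive scalar curvature is Ricci flat, and a closed enlargeable Ricci
flat manifold is flat \cite[Chapter IV, \S5]{LM89}. Since $\psi$ has nonzero
degree, $\Sigma$ is enlargeable, and so it is flat.
\end{proof}

\appendix

\section{Reduction of Theorem \ref{thm:pet} to the Riemannian case for
\texorpdfstring{$n\le7$}{n at most 7}}

Minimize $|\partial D\setminus\partial N|-\int_D\mu$ among bounded sets
$D\subset N$ of finite perimeter which contain a neighborhood of $\partial N$.
The hypersurfaces parallel to $\partial N$, where $H<\mu$, and the large
coordinate spheres are barriers. So a minimizer exists. As $n\le7$, its boundary
is smooth and has mean curvature $H=\mu$. Let $N'$ be the closure of the
unbounded component of $N\setminus\overline D$.

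Let $f\ge0$ be smooth with compact support on $N'$. Compare $D$ with
$D\cup\{f>t\}$ and integrate over $t>0$. The coarea formula gives
\[
\int_{\partial N'}f+\int_{N'}\mu f\le\int_{N'}|\nabla f| .
\]
Put $b=\frac{4(n-1)}{n-2}$, so that $2-\frac4b=\frac n{n-1}$. Let
$0\le\eta\le1$ be a compactly supported cutoff equal to $1$ on the support of
$\mu$. Taking $f=\mu u^2$ and using the hypothesis on $R$, we find
\[
I(u):=\int_{N'}\big(b|\nabla u|^2+\eta Ru^2\big)-2\int_{\partial N'}Hu^2
\ \ge\ b\int_{N'}\Big(|\nabla u|-\frac2b\mu|u|\Big)^2 .
\]
This holds in the completion under $\|\cdot\|$ of the smooth functions on $N'$
which are constant near infinity. If $u_\infty=0$ and $I(u)=0$, then $u$ vanishes
near infinity and $|\nabla u|\le C|u|$, so $u\equiv0$. Since $I$ is a compact
perturbation of the Dirichlet energy, it is coercive on $\{u_\infty=0\}$. Hence it
has a minimizer $u\ge0$ on $\{u_\infty=1\}$, which is positive by the maximum
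principle and the Hopf lemma.

By the Euler--Lagrange equations, $u^{4/(n-2)}\gamma$ has minimal boundary and
scalar curvature $(1-\eta)Ru^{-4/(n-2)}\ge0$. As in \eqref{eq:masschange}, its
mass is $m(\gamma)-I(u)/(2(n-1)\omega_{n-1})$. This is nonnegative by the
Riemannian positive mass theorem \cite{SY79,Sch89}, applied to the double as in
\cite{Mia02}. Since $I(u)\ge0$, we conclude that $m(\gamma)\ge0$.\qed

\end{document}
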